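\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\Fb}{\overline{F}}

\begin{document}

\title{The strong renewal theorem with infinite mean via size-biasing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the necessary and sufficient condition, due to Doney
and to Caravenna, for the strong renewal theorem with infinite mean. A single
inequality, the same for every index $\alpha\in(0,1)$, replaces the large
deviation estimates and the decompositions by big jumps in the earlier proofs.
\end{abstract}

\section{Introduction}

Doney \cite{D15} and Caravenna \cite{Car} determined independently when a
renewal process attracted to a stable law of index $\alpha\in(0,1)$ obeys the
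strong renewal theorem (SRT). The difficulty is to show that paths which reach
a distant point in unusually few steps contribute little to the renewal mass
function. Their proofs, and the later joint proof \cite{CD}, sort these paths
by their big jumps, and the number of jumps to be followed grows like
$1/\alpha$. Here we single out just one step, chosen with probability
proportional to its length. This bounds the contribution in question by a small
multiple of the running maximum of the normalised renewal mass function. That
inequality shows first that the maximum is bounded, and then that the
contribution is negligible. We obtain both parts of the main theorem of
\cite{D15}, quoting only Gnedenko's local limit theorem and textbook facts
about regular variation and domains of attraction. We work on the integers, and
give the changes needed for non-arithmetic distributions in the last section.

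\section{Results}

Let $X,X_1,X_2,\dots$ be i.i.d.\ and integer valued, with $p(x)=P(X=x)$,
$F(x)=P(X\le x)$ and $\Fb=1-F$. Put
\[
S_0=0,\qquad S_n=X_1+\dots+X_n,\qquad g(x)=\sum_{n\ge0}P(S_n=x).
\]
We call $F$ aperiodic if its support generates the group $\mathbb{Z}$. The
notation $S\in D(\alpha,\rho)$ means that $S_n/a_n$ converges in law, for some
constants $a_n>0$, to a stable variable $Y$ of index $\alpha$ with
$P(Y>0)=\rho$. Throughout, $0<\alpha<1$ and $\rho>0$. As in \cite{D15}, the
scale of $Y$ is fixed by requiring $n\Fb(a_n)\to1$. The following is Theorem 4
of \cite{D15}.

\begin{theorem}\label{srt}
Let $F$ be aperiodic and $S\in D(\alpha,\rho)$, with $\rho>0$.

(i) If $1/2<\alpha<1$, then the SRT holds, that is,
\begin{equation}\label{SRT}
\lim_{x\to\infty}x\Fb(x)g(x)=K:=\alpha E(Y^{-\alpha};Y>0).
\end{equation}

(ii) If $0<\alpha\le1/2$ and $P(X\ge0)=1$, then (\ref{SRT}) is equivalent to
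the pair of conditions
\begin{equation}\label{c1}
\lim_{x\to\infty}x\Fb(x)p(x)=0,
\end{equation}
\begin{equation}\label{c2}
\lim_{\eta\to0}\limsup_{x\to\infty}\;
x\Fb(x)\sum_{1\le w\le\eta x}\frac{p(x-w)}{w\Fb(w)^2}=0.
\end{equation}
\end{theorem}

\begin{remark}
Part (i), in which $X$ may take both signs, goes back to Garsia and Lamperti
\cite{GL} for renewal processes and to Williamson \cite{W} for random walks;
Erickson \cite{E} treated non-arithmetic renewal processes. For
$\alpha\le1/2$, sufficient conditions were found in \cite{W}, \cite{D97} and
\cite{Chi}, among other papers, before (ii) was proved in \cite{D15} and
\cite{Car}.
\end{remark}

\begin{remark}
The simplest earlier proof of (ii) known to us is that of
\cite[Theorem 1.4]{CD}. It takes about six pages, which include two lemmas on
big jumps, and it draws on a local large deviation theorem that is derived
separately from a Fuk--Nagaev inequality. None of these is used in our proof of
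(ii). Sufficiency, which was the hard direction, is Step 5 below. It involves
no induction on a number of jumps and no case distinction on $\alpha$.
\end{remark}

\begin{remark}
Several ingredients are old. The reduction in Step 1 is standard: the Riemann
sum is in \cite{GL}, and the criterion (\ref{neg}) is in \cite{Chi},
\cite{D15}, \cite{Car} and \cite{CD}. The bound (\ref{lld}), which we need
only for (i), is in \cite{D15} and \cite{CD} and has a Fourier proof in
\cite{MT}; here it is proved in two lines. The identity (\ref{sb}) is the
classical size-bias identity. Summed over all $n$ it becomes
$xg(x)=\sum_y yp(y)(g*g)(x-y)$, the derivative of the renewal equation for
generating functions. As we recall it, Nagaev \cite{N} used this form to study
renewal sequences when $p$ itself is regularly varying. Absorbing a running
maximum is also a familiar device. What we believe to be new is the inequality
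(\ref{key}), obtained by summing (\ref{sb}) over small $n$ only, and the
resulting proof.
\end{remark}

\section{Proof of Theorem \protect\ref{srt}}

Put $A(x)=1/\Fb(x)$, so that $A$ is non-decreasing and $A(a_n)\sim n$. The
letters $c,C,C_1$ denote positive constants which do not depend on
$n,x,w,\delta$ or $\eta$. We quote the following facts from \cite{BGT}.

\begin{enumerate}
\item[(a)] \emph{Domains of attraction} (Theorems 8.3.1 and 1.5.12). We have
$P(|X|>x)\le C\Fb(x)$ for $x\ge0$. The function $A$ and the sequence $a_n$ are
regularly varying, with indices $\alpha$ and $1/\alpha$. If $x\to\infty$ and
$n/A(x)\to t>0$, then $a_n/x\to t^{1/\alpha}$.

\item[(b)] \emph{Potter's bound} (Theorem 1.5.6). For each fixed
$\kappa<1/\alpha$ we have $a_n/a_m\ge c(n/m)^\kappa$ whenever $n\ge m\ge1$.

\item[(c)] \emph{Karamata's theorem} (Proposition 1.5.8). If $h$ is locally
bounded and regularly varying with index $\beta>-1$, then $\int_0^xh(y)\,dy$
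and $\sum_{1\le n\le x}h(n)$ are asymptotic to $xh(x)/(1+\beta)$. In
particular,
\begin{equation}\label{mean}
E(|X|\wedge x)=\int_0^xP(|X|>y)\,dy\le\frac{C_1x}{A(x)},\qquad x\ge1.
\end{equation}

\item[(d)] \emph{Gnedenko's theorem} (Theorem 8.4.1). Suppose that $X$ is not
confined to a coset of a proper subgroup of $\mathbb{Z}$, and let $f$ be the
density of $Y$, which is bounded and continuous. Then
$a_nP(S_n=x)-f(x/a_n)\to0$ as $n\to\infty$, uniformly in $x\in\mathbb{Z}$. In
particular, $\sup_xP(S_n=x)\le C/a_n$.
\end{enumerate}

\begin{proof}
We may assume that $p(0)>0$, and then (d) applies. Indeed, suppose that each
step is replaced by $0$ with probability $1/2$, independently. This doubles
$g$, and halves $\Fb(x)$ and $p(x)$ for $x>0$. The new walk has norming
sequence $a_{\lceil n/2\rceil}$ and the same limit $Y$. So none of
(\ref{SRT}), (\ref{c1}) and (\ref{c2}) is affected.

\medskip\noindent\emph{Step 1. Reduction to small $n$.}
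Fix $\delta>0$ and write $n(t)=\lceil tA(x)\rceil$. Then
\[
\frac{x}{A(x)}\sum_{n>\delta A(x)}P(S_n=x)
=\int_0^\infty xP(S_{n(t)}=x)\,\mathbf{1}_{\{n(t)>\delta A(x)\}}\,dt .
\]
By (a) and (d), as $x\to\infty$ the integrand tends to
$t^{-1/\alpha}f(t^{-1/\alpha})\mathbf{1}_{\{t>\delta\}}$ for each $t\ne\delta$.
Fix $\kappa\in(1,1/\alpha)$. For large $x$ the integrand vanishes on
$t<\delta/2$. On $t\ge\delta/2$ it is at most $Cx/a_{n(t)}$, which is at most
$C_\delta t^{-\kappa}$ by (b) with $m=n(\delta/2)$. Dominated convergence and
the substitution $y=t^{-1/\alpha}$ give
\begin{equation}\label{bulk}
\lim_{x\to\infty}\frac{x}{A(x)}\sum_{n>\delta A(x)}P(S_n=x)
=K(\delta):=\alpha\int_0^{\delta^{-1/\alpha}}y^{-\alpha}f(y)\,dy .
\end{equation}
Here $K(\delta)\uparrow K\in(0,\infty)$ as $\delta\downarrow0$, and
$K(\delta)\to0$ as $\delta\to\infty$. Thus, if we put
\[
R_\delta(x)=\frac{x}{A(x)}\sum_{1\le n\le\delta A(x)}P(S_n=x),
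\]
then for each fixed $\delta$
\begin{equation}\label{split}
\frac{xg(x)}{A(x)}=K(\delta)+R_\delta(x)+o(1)\qquad\text{as }x\to\infty .
\end{equation}
As $R_\delta\ge0$, it follows that (\ref{SRT}) is equivalent to
\begin{equation}\label{neg}
\lim_{\delta\to0}\limsup_{x\to\infty}R_\delta(x)=0 .
\end{equation}

\medskip\noindent\emph{Step 2. Proof of (i).}
If $S_n=x\ge1$, then $\sum_{r=1}^n(|X_r|\wedge x)\ge x$. So by symmetry and
independence,
\[
xP(S_n=x)\le nE(|X_n|\wedge x;\,S_n=x)\le nE(|X|\wedge x)\sup_yP(S_{n-1}=y).
\]
By (\ref{mean}) and (d), this gives
\begin{equation}\label{lld}
P(S_n=x)\le\frac{Cn}{a_nA(x)},\qquad n,x\ge1 .
\end{equation}
When $\alpha>1/2$ the sequence $n/a_n$ has index $1-1/\alpha>-1$. With
$N=\lfloor\delta A(x)\rfloor$, facts (c) and (a) therefore give
\[
\limsup_{x\to\infty}R_\delta(x)
\le C\lim_{x\to\infty}\frac{x}{A(x)^2}\cdot\frac{N^2}{a_N}
=C\delta^{2-1/\alpha}.
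\]
Hence (\ref{neg}) holds, which proves (i).

\medskip\noindent\emph{Step 3. An identity for $R_\delta$.}
For the rest of the proof $X\ge0$. By symmetry,
\begin{equation}\label{sb}
xP(S_n=x)=nE(X_n;\,S_n=x)=\sum_{w=0}^x(x-w)p(x-w)\,nP(S_{n-1}=w).
\end{equation}
Summing over $1\le n\le\delta A(x)$, we get
\begin{equation}\label{id}
R_\delta(x)=\frac1{A(x)}\sum_{w=0}^x(x-w)p(x-w)H(w),
\end{equation}
where
\[
H(w)=H_{\delta,x}(w)=\sum_{1\le n\le\delta A(x)}nP(S_{n-1}=w).
\]
We shall compare (\ref{id}) with
\[
J_\eta(x)=\frac{x}{A(x)}\sum_{0\le w\le\eta x}p(x-w)\frac{A(w)^2}{w+1},
\qquad0<\eta<1 .
\]
The term $w=0$ of $J_\eta(x)$ is $A(0)^2x\Fb(x)p(x)$, and each other term is
within a factor $2$ of the corresponding term in (\ref{c2}). So (\ref{c1}) and
(\ref{c2}) together are equivalent to
\begin{equation}\label{J}
\lim_{\eta\to0}\limsup_{x\to\infty}J_\eta(x)=0 .
\end{equation}
It remains to prove that (\ref{neg}) and (\ref{J}) are equivalent.

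\medskip\noindent\emph{Step 4. Necessity.}
Assume (\ref{neg}). The term $n=1$ of $R_\delta(x)$ gives (\ref{c1}). Fix
$0<s<t$ with $K(s)>K(t)$. By (\ref{bulk}) there are $c>0$ and $w_0\ge1$ such
that, for $w\ge w_0$,
\[
\sum_{sA(w)<m\le tA(w)}(m+1)P(S_m=w)
\ge sA(w)\sum_{sA(w)<m\le tA(w)}P(S_m=w)\ge\frac{cA(w)^2}{w}.
\]
Given $\delta$, take any $\eta<1/2$ with $t\eta^\alpha<\delta$. For large $x$
we have $tA(\eta x)+1\le\delta A(x)$, and hence $H(w)\ge cA(w)^2/w$ for
$w_0\le w\le\eta x$. Also $x-w\ge x/2$ in this range. The finitely many terms
of $J_\eta(x)$ with $w<w_0$ tend to $0$ by (\ref{c1}). So (\ref{id}) yields
\[
\limsup_{x\to\infty}J_\eta(x)\le\frac2c\limsup_{x\to\infty}R_\delta(x).
\]
Letting $\eta\to0$ and then $\delta\to0$ gives (\ref{J}).

\medskip\noindent\emph{Step 5. Sufficiency.}
If $S_n\le w$ then each of the $n$ steps is at most $w$, so
\begin{equation}\label{U}
\sum_{v=0}^wg(v)=\sum_{n\ge0}P(S_n\le w)\le\sum_{n\ge0}F(w)^n=A(w).
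\end{equation}
In particular, the non-decreasing function
\[
M(x)=\max_{0\le w\le x}\frac{(w+1)g(w)}{A(w)}
\]
is finite. We take $\delta=\eta^2$ and bound $H(w)$ in two ways. First, we may
drop the restriction on $n$. There are $n$ pairs $i,j\ge0$ with $i+j=n-1$, so
$\sum_{n\ge1}nP(S_{n-1}=w)=(g*g)(w)$. Hence, for $0\le w\le x$,
\begin{equation}\label{H1}
H(w)\le(g*g)(w)\le2\sum_{0\le v\le w/2}g(v)g(w-v)\le4M(x)\frac{A(w)^2}{w+1},
\end{equation}
where we used $g(w-v)\le2M(x)A(w)/(w+1)$ and then (\ref{U}). Secondly, we may
bound the factor $n$ by $\eta^2A(x)$. For $\eta x<w\le x$ this gives
\begin{equation}\label{H2}
H(w)\le\eta^2A(x)g(w)\le\eta M(x)\frac{A(x)^2}{x}.
\end{equation}
In (\ref{id}), use (\ref{H1}) and $x-w\le x$ when $w\le\eta x$. When
$w>\eta x$, use (\ref{H2}) and the bound $\sum_{y=0}^xyp(y)\le C_1x/A(x)$ from
(\ref{mean}). The result is that, for all $x\ge1$ and $0<\eta<1$,
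\begin{equation}\label{key}
R_{\eta^2}(x)\le M(x)\,\{4J_\eta(x)+C_1\eta\}.
\end{equation}

Now assume (\ref{J}). Fix $\eta$ so small that the factor in braces is at most
$1/4$ for all large $x$. By (\ref{split}) and (\ref{key}) there is $x_0\ge1$
such that
\[
\frac{(x+1)g(x)}{A(x)}\le\frac{2xg(x)}{A(x)}\le2K+1+\frac12M(x),
\qquad x\ge x_0 .
\]
Maximising over $x_0\le x\le z$ gives $M(z)\le M(x_0)+2K+1+\frac12M(z)$ for
every $z\ge x_0$. So $M$ is bounded. Returning to (\ref{key}) with $\eta$
arbitrary, we let $x\to\infty$ and then $\eta\to0$. This gives (\ref{neg}), and
(ii) is proved.
\end{proof}

\begin{remark}
Steps 3 to 5 are valid for every $\alpha\in(0,1)$. They also explain the weight
$1/(w\Fb(w)^2)$ in (\ref{c2}): it is the order of magnitude of $(g*g)(w)$,
which accounts for the parts of the path before and after the chosen step.
\end{remark}

\section{Extension to non-arithmetic distributions}

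The same argument gives the non-arithmetic form of the theorem, for which see
\cite{D15}, \cite{Car} and \cite{CD}. Let $X$ now be real valued and not
confined to $h\mathbb{Z}$ for any $h>0$. Fix $\Delta>0$, put
$G(dv)=\sum_{n\ge0}P(S_n\in dv)$, and for real $x$ redefine
\[
g(x)=G((x-\Delta,x]),\qquad p(x)=P(x-\Delta<X\le x).
\]

\begin{theorem}
In this setting, for $S\in D(\alpha,\rho)$ with $\rho>0$, both parts of Theorem
\ref{srt} hold, with $\Delta K$ in place of $K$ in (\ref{SRT}) and with the sum
in (\ref{c2}) replaced by
\[
\int_{[1,\eta x]}\frac{P(x-X\in dw)}{w\Fb(w)^2}.
\]
\end{theorem}

\begin{proof}
Once an atom at $0$ has been added, $X$ is not confined to any set
$b+h\mathbb{Z}$. We can then replace (d) by Stone's theorem
\cite[Theorem 8.4.2]{BGT}, which says that
$a_nP(x-\Delta<S_n\le x)-\Delta f(x/a_n)\to0$ uniformly in $x\in\mathbb{R}$.
Read each event $\{S_n=y\}$ as $\{y-\Delta<S_n\le y\}$, each sum against
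$p(x-w)$ as an integral against $P(x-X\in dw)$, and the maximum defining $M$ as
a supremum over real $w$. The constants $K$ and $K(\delta)$ are multiplied by
$\Delta$. For $x\ge2\Delta$ there are three further changes.

\begin{enumerate}
\item On the event $\{x-\Delta<S_n\le x\}$ we have $x/2\le S_n\le x$. So Step 2
loses a factor $2$, and the right side of (\ref{id}) now lies between
$R_\delta(x)/2$ and $R_\delta(x)$. This leaves Step 4 as it was, and doubles
the factor in braces in (\ref{key}).

\item In Steps 3 and 4, a bounded range of $w$ is covered by finitely many
intervals of length $\Delta$, so under (\ref{c1}) it contributes $o(1)$ to
$J_\eta(x)$. Conversely, the range $0\le w<\Delta$ shows that (\ref{J}) implies
(\ref{c1}).

\item The bound (\ref{U}) becomes $G([0,w])\le A(w)$. If $u+v\le w$ then
$u\wedge v\le w/2$, so the middle inequality in (\ref{H1}) becomes
\[
(G*G)((w-\Delta,w])\le2\int_{[0,w/2]}g(w-v)\,G(dv).
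\]
\end{enumerate}
The rest of the proof is unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels.
\emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{Car} F. Caravenna. The strong renewal theorem.
arXiv:1507.07502 (2015).

\bibitem{CD} F. Caravenna and R. Doney. Local large deviations and the strong
renewal theorem. \emph{Electron. J. Probab.} 24 (2019), no.~72, 1--48.
arXiv:1612.07635.

\bibitem{Chi} Z. Chi. Strong renewal theorems with infinite mean beyond local
large deviations. \emph{Ann. Appl. Probab.} 25 (2015), 1513--1539.

\bibitem{D97} R. A. Doney. One-sided local large deviation and renewal theorems
in the case of infinite mean. \emph{Probab. Theory Related Fields} 107 (1997),
451--465.

\bibitem{D15} R. A. Doney. The strong renewal theorem with infinite mean via
local large deviations. arXiv:1507.06790 (2015).

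\bibitem{E} K. B. Erickson. Strong renewal theorems with infinite mean.
\emph{Trans. Amer. Math. Soc.} 151 (1970), 263--291.

\bibitem{GL} A. Garsia and J. Lamperti. A discrete renewal theorem with
infinite mean. \emph{Comment. Math. Helv.} 37 (1962/63), 221--234.

\bibitem{MT} I. Melbourne and D. Terhesiu. Analytic proof of multivariate
stable local large deviations and application to deterministic dynamical
systems. arXiv:2009.02514 (2020).

\bibitem{N} S. V. Nagaev. The renewal theorem in the absence of power moments.
\emph{Theory Probab. Appl.} 56 (2012), 166--175.

\bibitem{W} J. A. Williamson. Random walks and Riesz kernels.
\emph{Pacific J. Math.} 25 (1968), 393--415.

\end{thebibliography}

\end{document}
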